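\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\def\pf{\noindent{\bf Proof.} }

\begin{document}

\begin{center}
{\large\sc A short proof of the Tu--Zhang--Shi theorem\\
on maximum dissociation sets in trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A {\it dissociation set} of a graph is a vertex set in which every vertex has at most one neighbor. Tu, Zhang and Shi [J. Graph Theory {\bf 96} (2021) 472--489] proved that the largest number of maximum dissociation sets in a tree of order $3m$, $3m+1$ or $3m+2$ is $3^{m-1}+m+1$, $3^{m-1}+1$ or $3^{m-1}$, respectively, and they found all extremal trees. We give a short, self-contained proof of this theorem. A three-term recurrence yields the three bounds and the extremal trees in a single induction.
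\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $|G|$ for the order of a graph $G$ and $P_k$ for the path of order $k$, also called a {\it $k$-path}. A {\it dissociation set} of $G$ is a vertex set whose induced subgraph contains no $3$-path. It is {\it maximum} if $G$ has no larger one. The notion goes back to Yannakakis \cite{Y}. The complements of the dissociation sets are the {\it $3$-path vertex covers} \cite{BKKS}, the sets that meet every $3$-path. We call them simply {\it covers}, and say that they {\it cover} $G$. Let $\Phi(G)$ be the number of maximum dissociation sets of $G$, which is also the number of minimum covers.

Answering a question of Wilf \cite{W}, Zito \cite{Z} determined how many maximum independent sets a tree of given order can have. Tu, Zhang and Shi \cite{TZS} solved the same problem for dissociation sets. Throughout, we write $n=3m+r$ with $m\geq1$ and $r\in\{0,1,2\}$. Their theorem says that the maximum of $\Phi(T)$ over the trees of order $n$ is
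\[
g(n)=\begin{cases}
3^{m-1}+m+1, & \text{if } r=0;\\
3^{m-1}+1, & \text{if } r=1;\\
3^{m-1}, & \text{if } r=2,
\end{cases}
\]
and it lists the extremal trees. Their proof uses a K\"onig--Egerv\'ary type equality, four structure theorems on critical edges and types of vertices, and a separate case analysis for each $r$. Tu, Zhang and Du \cite{TZD} then treated trees of given dissociation number. Sun and Li \cite{SL} recovered both results by characterizing the trees and forests with the two largest values of $\Phi$ for given order and dissociation number. The structural method has been extended to generalized $k$-independent sets by Li and Xu \cite{LX} and by Zhang and Xu \cite{ZX}.

We prove the theorem of \cite{TZS}, with all its equality cases, without using any of these results. The main observation is that if a $3$-path $uvw$ is attached to the rest of a tree $T$ by a single edge at $u$, then
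\[
\Phi(T)\leq\Phi(T-\{u,v,w\})+\Phi(T-\{v,w\})+\Phi(T-w),
\]
and this matches the identity $g(3m)=g(3m-3)+g(3m-2)+g(3m-1)$. A slightly sharper form of the inequality handles the other two residues. For every $r$, one of the three smaller trees has order $3m-1$, and when equality holds that tree alone determines the shape of $T$.

Several ingredients come from earlier work. The pendant subtree that we remove is the one used in the algorithm of Bre\v{s}ar, Kardo\v{s}, Katreni\v{c} and Semani\v{s}in \cite{BKKS}, and again in \cite[Section 2]{TZS}. Mohr and Rautenbach \cite{MR} gave an inductive proof of a generalization of Zito's theorem, and used a similar two-term recurrence for subcubic trees. The closest argument is the induction in \cite{TZD}. It contains the device of attaching a new leaf at a vertex to bound the number of minimum covers containing that vertex. It also contains, in essence, all cases of Lemma \ref{rec}(2) below except the $3$-path attached by an end. That case is treated there by a long analysis of the neighboring branches, and the three-term recurrence makes such an analysis unnecessary here.

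Section 2 establishes the recurrence, Section 3 describes the extremal trees, and Section 4 contains the induction.

\section{A recurrence for minimum covers}

A single vertex $v$ covers a tree $H$ exactly when every component of $H-v$ has order at most $2$. Each vertex of $P_3$ has this property. In $P_4$, only the two inner vertices have it.

\begin{lem}\label{two}
If a tree $H$ of order at least $3$ has two distinct covers $\{v\}$ and $\{w\}$, then $H\cong P_3$ or $H\cong P_4$.
\end{lem}

\pf Delete an edge of the path from $v$ to $w$. One of the two resulting trees avoids $v$ and the other avoids $w$, so each has order at most $2$. \qed

\begin{lem}\label{rec}
Let $xv$ be an edge of a tree $T$, and let $A$ and $B$ be the components of $T-xv$ containing $x$ and $v$, respectively. Suppose that $|B|\geq3$ and that $\{v\}$ covers $B$. For $j=0,1,2$, let $A_j$ be obtained from $A$ by attaching at $x$ a pendant path with $j$ new vertices, and let $a_j$ be the number of minimum covers of $A$ that also cover $A_j$. Then

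(1) $\Phi(A)=a_0\geq a_1\geq a_2$, the sets counted by $a_2$ contain $x$, and the sets counted by $a_j$ are minimum covers of $A_j$, so that $a_j\leq\Phi(A_j)$;

(2) $\Phi(T)\leq a_0+a_1+a_2$ if $B\cong P_3$, $\Phi(T)=a_0+a_2$ if $B\cong P_4$, and $\Phi(T)=a_0$ otherwise.
\end{lem}

\pf (1) We have $A=A_0\subseteq A_1\subseteq A_2$, and a cover of a graph restricts to a cover of any subgraph. In particular, no cover of $A_j$ is smaller than a minimum cover of $A$. Also, $x$ and the two new vertices form a $3$-path of $A_2$. The assertions follow.

(2) Every cover of $T$ restricts to a cover of $A$ and to a nonempty cover of $B$, while adding $v$ to any cover of $A$ gives a cover of $T$. Hence the minimum covers of $T$ are exactly its covers of the form $S\cup\{w\}$, where $S$ is a minimum cover of $A$ and $\{w\}$ is a cover of $B$.

For $w=v$ there are $a_0$ choices of $S$. For $w\neq v$, the component of $B-w$ containing $v$ has some order $j\in\{1,2\}$. Then $S\cup\{w\}$ covers $T$ if and only if $S$ covers $A_j$, so there are $a_j$ choices of $S$. If $B\cong P_3$, there are two vertices $w\neq v$, and at least one of them is an end of $B$ and gives $j=2$. If $B\cong P_4$, the only possible $w\neq v$ is the other inner vertex, which gives $j=2$. For any other $B$ there is no such $w$, by Lemma \ref{two}. \qed

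\section{The structure of the extremal trees}

With one exception, the extremal trees found in \cite{TZS} have the following shape.

\begin{defn}
A vertex $c$ of a tree $T$ of order $n=3m+r$ is a {\it hub} if $T-c$ has exactly $m-1$ components of order $3$ and no larger component. These $m-1$ components are the {\it arms}. Deleting them leaves a tree $H$ of order $r+3$, the {\it core}, which is covered by $\{c\}$. Let $\mathcal E_n$ be the family of trees of order $n$ that have a hub $c$ such that
\begin{itemize}
\item if $r=0$, then $c$ is an end of $H\cong P_3$ and is adjacent to an end of every arm;
\item if $r=1$, then $H\cong P_4$.
\end{itemize}
For $r=2$, every tree with a hub belongs to $\mathcal E_n$.
\end{defn}

In \cite{TZS}, $S^*_{F_1,\ldots,F_k}$ denotes the tree formed by gluing trees $F_1,\ldots,F_k$ at a common leaf. In that notation, $\mathcal E_{3m}$ consists of $S^*_{P_3,P_4,\ldots,P_4}$, and $\mathcal E_{3m+1}$ consists of the trees $S^*_{P_3,P_2,T_1,\ldots,T_{m-1}}$, where each $T_i$ is $P_4$ or $K_{1,3}$. The family $\mathcal E_{3m+2}$ consists of the trees
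\[
S^*_{P_3,P_3,T_1,\ldots,T_{m-1}},\qquad
S^*_{P_3,P_2,P_2,T_1,\ldots,T_{m-1}},\qquad
S^*_{P_2,P_2,P_2,P_2,T_1,\ldots,T_{m-1}}.
\]

\begin{lem}\label{hub}
Let $T$ be a tree of order $n$ with a hub $c$. Then $\Phi(T)\leq g(n)$, with equality if and only if $T\in\mathcal E_n$. Moreover, no vertex other than $c$ lies in every minimum cover of $T$.
\end{lem}

\pf Every cover meets the core $H$ and each arm, and $c$ together with an arbitrary vertex from each arm is a cover. Thus the minimum covers have one vertex in $H$ and one in each arm, and exactly $3^{m-1}$ of them contain $c$. These $3^{m-1}$ covers have only $c$ in common, which proves the last assertion.

It remains to count the minimum covers $S$ whose vertex in $H$ is some $w\neq c$. As $\{w\}$ must cover $H$, Lemma \ref{two} shows that there are none unless $H$ is $P_3$ or $P_4$. Fix a cover $\{w\}$ of $H$ with $w\neq c$.

If $c$ has a neighbor in $H-w$, then $S$ must contain the neighbor of $c$ in every arm, and this gives exactly one cover. Otherwise $H\cong P_3$, with end $c$ and middle vertex $w$. Besides the cover just described, we may then leave one neighbor $u$ of $c$ outside $S$. This gives a cover exactly when $u$ is an end of its arm and $S$ contains the middle vertex of that arm. So this $w$ gives $1+t$ covers, where $t\leq m-1$ is the number of arms joined to $c$ by an end. Summing over $w$, we obtain
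\[
\Phi(T)-3^{m-1}=\begin{cases}
t+2, & \text{if $H\cong P_3$ and $c$ is an end of $H$;}\\
2, & \text{if $H\cong P_3$ and $c$ is the middle vertex of $H$;}\\
1, & \text{if $H\cong P_4$;}\\
0, & \text{otherwise.}
\end{cases}
\]
Comparing with $g(n)$ proves the lemma. (The second line attains $g(n)$ only for $m=1$, and then $T\cong P_3\in\mathcal E_3$.) \qed

\medskip

The exceptional tree $LT_8$ is formed from two copies of $P_4$, with inner vertices $u_1,u_2$ and $u_3,u_4$, by adding the edge $u_2u_3$. A cover must cover both copies, and $\{u_1,u_4\}$ is not a cover, so the minimum covers are $\{u_1,u_3\}$, $\{u_2,u_3\}$ and $\{u_2,u_4\}$. Hence $\Phi(LT_8)=3=g(8)$, and no vertex lies in every minimum cover of $LT_8$.

\section{The maximum number of maximum dissociation sets}

\begin{theo}[Tu, Zhang and Shi \cite{TZS}]
Every tree $T$ of order $n\geq3$ satisfies $\Phi(T)\leq g(n)$. Equality holds if and only if $T\in\mathcal E_n$ or $T\cong LT_8$.
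\end{theo}

\pf We use induction on $n=3m+r$. By Section 3, it suffices to assume that $\Phi(T)\geq g(n)$ and to show that $T$ has a hub or is $LT_8$. Each of the six trees of order $3$, $4$ or $5$ has a hub: take a middle vertex if the tree is a path, and the vertex of degree at least $3$ otherwise. So let $m\geq2$.

Among all components of order at least $3$ of the forests $T-e$, $e\in E(T)$, choose a smallest one, $B$. (Deleting a pendant edge shows that one exists.) Let $e=xv$ with $v\in V(B)$, and let $A$ be the other component of $T-e$. Each component of $B-v$ is also cut off from $T$ by one edge, so it has order at most $2$. Thus Lemma \ref{rec} applies, and we use its notation.

\medskip
\textbf{Case 1.} $|B|=3$.

The trees $A_0,A_1,A_2$ have orders $n-3,n-2,n-1$. The induction hypothesis and Lemma \ref{rec}(1) give the following upper bounds.
\[
\begin{array}{c|lll}
 & a_0 & a_1 & a_2\\ \hline
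r=0\rule{0pt}{2.6ex} & 3^{m-2}+m & 3^{m-2}+1 & 3^{m-2}\\
r=1 & 3^{m-2}+1 & 3^{m-2} & 3^{m-2}\\
r=2 & 3^{m-2} & 3^{m-2} & 3^{m-2}
\end{array}
\]
Here we used $a_j\leq g(n-3+j)$ for $j\leq2-r$, and $a_j\leq a_{2-r}$ for larger $j$. Each row sums to $g(n)$. Since $g(n)\leq\Phi(T)\leq a_0+a_1+a_2$, all three bounds in the relevant row are attained.

Take $j=2-r$, so that $|A_j|=3m-1$. Then
\[
3^{m-2}=a_2\leq a_j\leq\Phi(A_j)\leq g(3m-1)=3^{m-2}.
\]
Hence $A_j$ is extremal, and all its minimum covers are counted by $a_2$ and so contain $x$. In particular, $A_j\not\cong LT_8$. By the induction hypothesis $A_j$ has a hub, and by the last assertion of Lemma \ref{hub} this hub is $x$. Thus $A_j-x$ has exactly $m-2$ components of order $3$ and no larger one. The forest $T-x$ arises from $A_j-x$ by removing the attached path, which has at most two vertices, and adding the component $B$. Therefore $x$ is a hub of $T$.

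\medskip
\textbf{Case 2.} $|B|\geq4$.

By Lemma \ref{rec},
\[
3\leq g(n)\leq\Phi(T)\leq a_0+a_2\leq2\Phi(A).
\]
So $\Phi(A)\geq2$, which requires $|A|\geq3$. The choice of $B$ now gives $|A|\geq|B|\geq4$, and hence $n\geq8$.

If $n=8$, then $|A|=|B|=4$. As $\Phi(K_{1,3})=1$, we have $A\cong P_4$ and $a_0=2$. Since $\Phi(T)\geq3$, Lemma \ref{rec}(2) gives $B\cong P_4$ and $a_2>0$. Thus $\{x\}$ covers $A$ and $\{v\}$ covers $B$, so $x$ and $v$ are inner vertices of these paths and $T\cong LT_8$.

Finally, suppose that $m\geq3$, and put $k=\lfloor|A|/3\rfloor$, so that $1\leq k\leq m-1$. One of $A_0,A_1,A_2$ has order $3k+2<n$, so the induction hypothesis gives $a_2\leq3^{k-1}$. It also gives $a_0\leq g(|A|)\leq3^{k-1}+k+1$. As $m\leq3^{m-2}$, we obtain
\[
\Phi(T)\leq a_0+a_2\leq(3^{m-2}+m)+3^{m-2}\leq3^{m-1}\leq g(n),
\]
and equality must hold throughout. Equality in the second step forces $|A|=3m-3$ and $a_2>0$. Equality in the first step then forces $B\cong P_4$. But now $n=3m+1$, so the last step is strict. This contradiction completes the proof. \qed

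\end{document}
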